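\documentclass[aps,prl,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\sect}[1]{\medskip\textsl{#1} ---}
\newcommand{\stat}[2]{\smallskip\noindent\textbf{#1.} \emph{#2}\smallskip}
\newcommand{\mh}{\hat{\mathcal H}}
\newcommand{\mT}{\mathcal T}
\newcommand{\mJ}{\mathcal J}
\newcommand{\pcr}{p_{\rm cr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Heat conduction down to the percolation threshold in a many-body flatband network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In many-body flatband localizing networks, heat can cross a sample only if the partly filled unit cells percolate. Whether percolation is also sufficient has remained open. We construct a square network with eight flat bands and density-density interactions in which it is. With at most one particle per cell, we prove that the steady heat current through an $L\times L$ sample is exponentially small below the site percolation threshold, and bounded away from zero as $L\to\infty$ at every filling above it. The quantum and classical thresholds thus coincide exactly. A second network on the same lattice insulates at every positive density of empty cells, so connectivity alone does not fix the threshold for heat.
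\end{abstract}

\maketitle

\sect{Introduction}
Interacting quantum systems can fail to conduct even without random fields, because local conservation laws may take over the role of disorder~\cite{smith}. Many-body flatband localization (MBFBL) is a strict form of this effect~\cite{danieli,kuno}. All single-particle bands are flat, and the interaction conserves the particle number of each unit cell. Only heat can then move. Vakulchyk, Danieli, Andreanov and Flach~\cite{source} observed that empty and full cells block heat, so that transport requires the remaining cells to percolate. They stressed that effective disorder, edge scattering and dead ends may arrest the flow on a percolating cluster. Their geometric threshold is therefore only a lower bound on the threshold for heat, and they left the relation between the two open.

A similar one-sided bound holds in a quantum link model~\cite{karpov}, where level statistics of finite clusters give numerical evidence that the two transitions coincide~\cite{chakraborty}. Exact reductions to percolation are known for Clifford circuits~\cite{chandran} and for a measurement-driven chiral flow~\cite{khor}, neither of which conserves energy. Recent studies of diluted Chern insulators locate the transition numerically, well above the geometric threshold~\cite{ding,oliveira}. For example, Ref.~\cite{oliveira} finds an occupation $0.81(1)$ against a geometric value near $0.36$. Rigorous delocalization results for topological bands treat random potentials~\cite{gks,panati}. We know of no proof that a many-body Hamiltonian conducts heat throughout its percolating phase.

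In this Letter we give such a proof for an explicit MBFBL network loaded with at most one particle per cell (Theorem~1). We also give a network on the same lattice whose percolating phase insulates (Theorem~2). The proof rests on one energy at which excitations follow the boundaries of percolation clusters without scattering. A single energy carries no heat, so the main task is to extend this property to a set of energies whose measure does not shrink with the system size.

Several ingredients are borrowed. The Majorana solution is Kitaev's~\cite{kitaev}, and our cells generalize the triangles of Yao and Kivelson~\cite{yao}. Motion along boundary loops is familiar from network models~\cite{cc} and from networks of circulators~\cite{exner,zhang}. Conductance is related to crossing clusters in the spin quantum Hall effect~\cite{sqh}. The bulk estimate adapts fixed-energy multiscale analysis~\cite{msa}.

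\sect{Setup}
A cell has $z$ \emph{ports} $j=1,\dots,z$ and $\nu=2^{z-1}$ orbitals. The orbitals are labelled by strings $\sigma\in\{\pm1\}^z$ with $\prod_j\sigma_j=1$. Let $X_j,Y_j,Z_j$ be Pauli matrices acting on such strings, and set
\begin{equation}
H_0=\frac t2\sum_{j<k}Y_jZ_{j+1}\cdots Z_{k-1}X_k .
\label{eq:H0}
\end{equation}
Each term flips two signs, so $H_0$ is a Hermitian $\nu\times\nu$ matrix. For the port $a=(x,j)$ of cell $x$, define $\hat Z_a=\sum_\sigma\sigma_j\hat n_{x,\sigma}$. The Hamiltonian is
\begin{equation}
\mh=\sum_x\hat C_x^\dagger H_0\hat C_x+\frac V2\sum_{\langle a,b\rangle}\hat Z_a\hat Z_b .
\label{eq:H}
\end{equation}
Here $\hat C_x$ is the vector of fermion annihilation operators of cell $x$, and $\langle a,b\rangle$ runs over facing ports of neighboring cells. Hopping stays within cells and the interaction is of density-density type, so Eq.~\eqref{eq:H} belongs to the class studied in Ref.~\cite{source}. We take $0<t<V$, use units $\hbar=k_B=V=1$, and write
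\begin{equation}
t=\sin\theta,\qquad E_0=\cos\theta,\qquad 0<\theta<\pi/2 .
\end{equation}

We work in the invariant sectors where each cell holds zero or one particle. An empty cell is \emph{blocking}, since its operators $\hat Z_a$ vanish. An occupied cell is \emph{conducting}. Two facing ports of conducting cells form a \emph{link}. All other ports of conducting cells are \emph{dangling}.

Introduce Majorana operators $\gamma_j=Z_1\cdots Z_{j-1}X_j$ and $\xi_j=Z_1\cdots Z_{j-1}Y_j$. Then $Z_j=i\xi_j\gamma_j$ and $H_0=\frac t2\sum_{j<k}i\gamma_j\gamma_k$. They act on all $2^z$ strings, and physical states obey $P_x\equiv\prod_jZ_j=1$. Physical operators are even in each cell, so Majoranas of different cells may be taken to anticommute. On a link, $Z_aZ_b=u_{ab}\,i\gamma_a\gamma_b$ with $u_{ab}=i\xi_b\xi_a=-u_{ba}$. The $u_{ab}=\pm1$ commute with each other and with every $\gamma$. Hence
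\begin{equation}
\mh=\frac14\sum_{a,b}h_{ab}\gamma_a\gamma_b ,
\label{eq:h}
\end{equation}
where $h_{jk}=it\,{\rm sgn}(k-j)$ within a cell and $h_{ab}=iu_{ab}$ on a link.

The constraints $P_x=1$ drop out of normalized traces in all finite networks used below. To see this, expand the projector $\prod_x(1+P_x)/2$, and consider $F\prod_{x\in B}P_x$, with $B$ nonempty and $F$ a monomial in the $u$'s and $\gamma$'s. An east port of a rightmost cell of $B$ is dangling or linked to a cell outside $B$. The product therefore contains an unpaired $\xi$ and is traceless.

\sect{One-dimensional leads}
For $z=2$, a chain of conducting cells is the transverse field Ising chain already met in Ref.~\cite{source}. Its matrix $h$ has alternating hoppings $t$ and $1$, and bands $1-t\le|E|\le1+t$. The energy $E_0$ lies strictly inside the upper band. We use these chains as reservoirs.

The sample is the square $\{1,\dots,L\}^2$ of cells with $z=4$ and $\nu=8$. Ports are numbered clockwise: north, east, south, west. Each cell is conducting with probability $p$, independently, so the filling fraction is $\delta=p/8$. A lead of $n$ conducting cells with $z=2$ is attached to both ends of every row. Let $\mh_1$ ($\mh_2$) collect all terms within the left (right) leads, except $H_0$ in the cells touching the sample. For a given occupation pattern, the initial state is proportional to $\exp(-\mh_1/T_1-\mh_2/T_2)$, with $T_1>T_2>0$. The sample thus starts at infinite temperature. The steady heat current is
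\begin{equation}
\mJ=\lim_{\tau\to\infty}\lim_{n\to\infty}\frac1\tau\big\langle\mh_1(0)-\mh_1(\tau)\big\rangle ,
\end{equation}
and $\overline{\mJ}$ denotes its average over patterns.

In a lead, the signs $u$ can be removed by sign changes of the $\gamma$'s. The partition function is therefore independent of $u$, and the signs on different links are independent and uniform. At fixed $u$, write $\mh_s=\frac14\gamma^Th_s\gamma$ and $f_s(E)=(1+e^{E/T_s})^{-1}$. For antisymmetric $k$ we have $\langle\frac14\gamma^Tk\gamma\rangle=\frac12\Tr(k\varrho)$, where $\varrho=f_1(h_1)\oplus\frac12\oplus f_2(h_2)$. Also $\gamma(\tau)=e^{-ih\tau}\gamma$. The instantaneous current is thus $\frac12\Tr(\varrho\,e^{ih\tau}i[h_1,h]e^{-ih\tau})$. The commutator has finite rank, so the limit $n\to\infty$ follows from strong convergence.

We now use the Landauer--B\"uttiker theorem~\cite{landauer}. Suppose a finite system has a finite-rank coupling to bounded reservoirs $h_1,h_2$ with purely absolutely continuous spectrum, and $h$ has no singular continuous spectrum. Then the long-time average of the last trace is $(2\pi)^{-1}\int E(f_1-f_2)\mT\,dE$. Here $\mT(E)=\sum|S_{\beta\alpha}(E)|^2$, with $S$ the scattering matrix, $\alpha$ running over left leads and $\beta$ over right leads.

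The hypotheses hold in our case. Each chain in $h_s$ begins with its stronger bond and so has no bound state. The matrix elements of the resolvent of $h$ are algebraic functions of energy, which excludes singular continuous spectrum. Consequently
\begin{equation}
\mJ=\frac1{4\pi}\int E\,[f_1(E)-f_2(E)]\,\langle\mT(E)\rangle_u\,dE .
\label{eq:LB}
\end{equation}
The integrand is nonnegative, and $\mT\le L$.

\sect{Two dimensions}
Let $\pcr\approx0.593$ be the site percolation threshold of the square lattice.

\stat{Theorem 1}{Let $\theta/\pi$ be irrational.
(a) If $p<\pcr$, then $\overline{\mJ}\le Ce^{-cL}$ for some $C,c>0$.
(b) If $p>\pcr$, then for every $\epsilon>0$ there is $\kappa>0$ such that, for all large $L$,
\[
{\rm Prob}\big[\mJ\ge\kappa\,(T_1-T_2)\big]\ge1-\epsilon .
\]
The constant $\kappa$ is independent of $L$, and uniform for temperatures in a compact subset of $(0,\infty)$. In particular $\liminf_{L\to\infty}\overline{\mJ}>0$.}

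The hypothesis excludes only countably many ratios $t/V$. For example, $t/V=3/5$ is allowed.

Distances are measured in the maximum norm, and $\Lambda_r(x)$ is the box of radius $r$ around $x$. A \emph{$*$-path} may take diagonal as well as nearest-neighbor steps. We need three standard facts~\cite{perc}.

(P1) For $p<\pcr$, a conducting path from a given cell reaches distance $r$ with probability at most $Ce^{-cr}$.

(P2) For $p>\pcr$, the same bound holds for blocking $*$-paths.

(P3) A rectangle or quarter annulus with no conducting crossing in one direction has a blocking $*$-crossing in the other.

Let $N$ be the number of conducting clusters of the sample that touch both its left and right columns. If $N=0$, then $\mT\equiv0$. Part (a) follows from (P1) and Eq.~\eqref{eq:LB}; this is the blocking mechanism of Ref.~\cite{source}. For $p>\pcr$, (P2) and (P3) give ${\rm Prob}[N=0]\to0$. We prove part (b) in three steps.

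\sect{Transport along cluster boundaries}
Let $h\psi=E\psi$. Put $\chi_a=iu_{ab}\psi_b$ if port $a$ is linked to $b$, and $\chi_a=0$ if $a$ is dangling. Define arriving and departing amplitudes
\begin{equation}
A_a=\frac{\chi_a-e^{-i\theta}\psi_a}{\sqrt{2t}},\qquad
D_a=\frac{\chi_a-e^{i\theta}\psi_a}{\sqrt{2t}} .
\end{equation}
Then $\psi_a=(A_a-D_a)/(i\sqrt{2t})$. The probability current entering the cell through $a$ is $2\,{\rm Im}(\psi_a^*\chi_a)=|A_a|^2-|D_a|^2$. Directly from the definitions,
\begin{equation}
\begin{aligned}
A_b&=iu_{ab}e^{-i\theta}D_a&&\text{on a link},\\
A_a&=e^{-2i\theta}D_a&&\text{at a dangling port}.
\end{aligned}
\label{eq:link}
\end{equation}
Within a cell, the eigenvalue equation reads $\chi_j=E\psi_j-it(\sum_{k>j}\psi_k-\sum_{k<j}\psi_k)$. Since $e^{i\theta}=E_0+it$, it gives
\begin{align*}
\sqrt{2t}\,A_j&=(E-E_0)\psi_j-it\Big(\sum_{k>j}\psi_k-\sum_{k\le j}\psi_k\Big),\\
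\sqrt{2t}\,D_j&=(E-E_0)\psi_j-it\Big(\sum_{k\ge j}\psi_k-\sum_{k<j}\psi_k\Big).
\end{align*}
With the conventions $D_{z+1}=-D_1$ and $\psi_{z+1}=-\psi_1$, we obtain
\begin{equation}
D_{j+1}=A_j+\frac{E-E_0}{\sqrt{2t}}\,(\psi_{j+1}-\psi_j).
\label{eq:cell}
\end{equation}
At $E=E_0$ every cell, whatever its $z$, is a perfect circulator: a wave arriving at one port leaves through the next.

Equations~\eqref{eq:link} and \eqref{eq:cell} give each amplitude one successor and one predecessor, and so arrange the amplitudes into \emph{trajectories}. Draw conducting cells as discs and links as strips. The trajectories are the boundary curves of this figure, traversed with the figure on the right. Each is closed, or comes in along a lead and goes out along a lead.

A closed trajectory with $m$ link crossings and $m'$ reflections accumulates the phase
\begin{equation}
\Theta=\pm\, i^{m}e^{-i\theta(m+2m')}\ne1 .
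\label{eq:phase}
\end{equation}
The inequality holds for all signs $u$, because $\theta/\pi$ is irrational and $m+2m'>0$.

\stat{Lemma 1}{For every occupation pattern and all signs $u$, $\mT(E_0)=N$.}

\emph{Proof.} At $E_0$ the modulus of the amplitude is constant along each trajectory. In a lead, the two trajectories are the incoming and outgoing Bloch waves. On closed trajectories the amplitude vanishes by Eq.~\eqref{eq:phase}. A solution without incoming waves is therefore zero. Hence the scattering problem, a finite square linear system, has a unique solution, and $\mT(E_0)$ counts the trajectories from left leads to right leads.

By planarity, the open boundary curves of a cluster join each of its leads to the next one in clockwise order. Its left leads are consecutive in this order. A cluster with leads on both sides thus contributes exactly one trajectory from left to right, and other clusters contribute none. $\square$

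For $p>\pcr$, trajectories in the bulk are short. If $\Lambda_r(x)$ lies in the sample, then
\begin{equation}
{\rm Prob}\!\left[\begin{array}{c}\text{some trajectory from $x$}\\ \text{reaches distance $r$}\end{array}\right]\le Ce^{-cr}.
\label{eq:hull}
\end{equation}
Indeed, each passage from a port to the next takes place in one plaquette of the lattice. Crossing a link keeps the plaquette. Reflection at a blocking neighbor switches between two plaquettes that contain this neighbor. Successive reflecting cells therefore share a plaquette and form a blocking $*$-path. That path starts and ends within distance one of the two ends of the trajectory segment, so (P2) applies. A trajectory that never reaches distance $r$ is closed.

\sect{Decay in the bulk}
For $E\ne E_0$ the trajectories are coupled, and large loops can resonate. We show that the bulk still insulates at most nearby energies. Fix $p>\pcr$. We first choose a large multiple $\ell_0$ of $4$, and then a small $\Delta>0$. Set
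\begin{gather*}
W=[E_0-\Delta,E_0+\Delta],\\
\ell_k=20^k\ell_0,\qquad \varepsilon_k=\Delta^{7/4}\ell_k^{-6}.
\end{gather*}
Below, $C$ and $c$ depend only on $p$ and $\theta$, while $C_0$ may also depend on $\ell_0$. None of them depends on $\Delta$, $k$ or $L$.

Let $|\psi|_\Lambda$ be the maximum of $|\psi_a|$ over the ports of conducting cells in $\Lambda$. Call a cell $x$ \emph{$k$-good} at energy $E$ if
\begin{equation}
|\psi|_{\Lambda_{\ell_k}(x)}\le\varepsilon_k\,|\psi|_{\Lambda_{2\ell_k}(x)}
\label{eq:good}
\end{equation}
for every $\psi$ that solves $h\psi=E\psi$ on $\Lambda_{2\ell_k-1}(x)$. This event depends only on the occupations and signs in $\Lambda_{2\ell_k}(x)$. Let $q_k(E)$ be the probability that it fails. This probability is the same on the infinite lattice and for any such box within the sample.

\stat{Lemma 2}{For $\ell_0$ large and then $\Delta$ small, there is a set $W'\subset W$ of measure at most $C\Delta^{3/2}$ such that $q_k(E)\le\ell_k^{-2}$ for all $k\ge0$ and all $E\in W\setminus W'$.}

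\emph{Proof.} We start with $k=0$. By Eq.~\eqref{eq:hull} and a union bound, the following holds with probability at least $1-\ell_0^{-2}$: every trajectory through a cell of $\Lambda_{3\ell_0/2}(x)$ is closed and stays within distance $\ell_0/4$ of that cell.

Follow Eqs.~\eqref{eq:link} and \eqref{eq:cell} once around such a loop. Each of its amplitudes, multiplied by $1-\Theta$, is a sum of at most $C\ell_0^2$ error terms. Each term is at most $C\Delta$ times the maximum of $|\psi|$ on the visited cells. Only finitely many values of $\Theta$ occur for loops of this size, and none equals $1$. Since $A_a$ and $D_a$ determine $\psi_a$, applying this bound twice gives
\[
|\psi|_{\Lambda_{\ell_0}(x)}\le C_0\Delta\,|\psi|_{\Lambda_{3\ell_0/2}(x)}\le C_0^2\Delta^2\,|\psi|_{\Lambda_{2\ell_0}(x)} .
\]
For small $\Delta$ this implies Eq.~\eqref{eq:good} for all $E\in W$.

For the inductive step, write $\ell=\ell_k$ and $\eta=\Delta^{3/2}\ell^{-5}$. For $s\in\{21,34\}$, call shell $s$ \emph{good} if every $g\in x+\ell\mathbb Z^2$ with $\big||g-x|-s\ell\big|\le4\ell$ is $k$-good. Each shell has fewer than $10^4$ such points. The two events depend on cells at distances $[15\ell,27\ell]$ and $[28\ell,40\ell]$ from $x$, so they are independent. Both fail with probability at most $10^8q_k^2$.

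Let $h^{(s)}$ be the restriction of $h$ to $\Lambda_{s\ell-1}(x)$. Let $w_k(E)$ be the probability that $h^{(21)}$ or $h^{(34)}$ has an eigenvalue within $\eta$ of $E$. Suppose that neither has one, and that shell $s$ is good. Take a solution $\psi$ on $\Lambda_{40\ell-1}(x)$, and put $M=|\psi|_{\Lambda_{40\ell}(x)}$.

A cell $y$ at distance $s\ell$ from $x$ lies within $\ell$ of a shell point. Equation~\eqref{eq:good} bounds $|\psi|$ at $y$ by $\varepsilon_k$ times its value at a cell $y'$ with $|y'-y|\le3\ell$. The cell $y'$ also lies within $\ell$ of a shell point. Hence $|\psi|\le\varepsilon_k^2M$ at $y$.

At most $272\ell$ links leave $\Lambda_{s\ell-1}(x)$. Applying $E-h^{(s)}$ to the restriction of $\psi$ therefore gives a vector with at most $272\ell$ nonzero entries, each bounded by $\varepsilon_k^2M$. Since $\|(E-h^{(s)})^{-1}\|\le\eta^{-1}$,
\[
|\psi|_{\Lambda_{20\ell}(x)}\le17\,\ell^{1/2}\eta^{-1}\varepsilon_k^2M=17\,\Delta^2\ell^{-13/2}M .
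\]
For small $\Delta$ this is at most $\varepsilon_{k+1}M$, so $x$ is $(k+1)$-good. We have shown that
\[
q_{k+1}(E)\le10^8q_k(E)^2+w_k(E).
\]

The matrices $h^{(s)}$ have at most $C\ell^2$ eigenvalues, so $\int w_k\,dE\le C\ell^2\eta$. The energies with $w_k(E)>\ell^{-2}/800$ thus have measure at most $C\ell^4\eta=C\Delta^{3/2}/\ell_k$. Let $W'$ be the union of these sets over $k$, intersected with $W$. For $E\in W\setminus W'$ and $\ell_0\ge10^6$, the bound $q_k\le\ell^{-2}$ implies $q_{k+1}\le10^8\ell^{-4}+\ell^{-2}/800\le\ell_{k+1}^{-2}$. $\square$

\sect{Current through the diagonal}
The transmitting trajectory has length at least $L$, so perturbation theory along it is not uniform in $L$. We avoid following it by measuring the current on a diagonal of the sample. We choose the diagonal that meets the boundary where the boundary trajectories emerge from the leads.

\stat{Lemma 3}{Let $p>\pcr$ and $\epsilon>0$. There are $\Delta>0$ and $\ell_0$ such that, for all $L\ge10\ell_0$,
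\[
{\rm Prob}\big[\,|\mT(E)-N|>\epsilon\,\big]\le\epsilon ,
\]
where $E$ is uniform in $W$ and independent of the pattern and the signs.}

\emph{Proof.} Take $W$ inside the band of the leads. Let $\psi^\alpha$ be the scattering state with unit flux incident from the left lead $\alpha$. Collect these states into vectors $\psi_a=(\psi_a^\alpha)_\alpha\in\mathbb C^L$, and do the same for $A_a$ and $D_a$. From now on $|\cdot|$ is the Euclidean norm. Equation~\eqref{eq:good} extends to these vectors, because it holds for every linear combination of the $\psi^\alpha$. Orthonormality of scattering states gives, for every port and every realization,
\begin{equation}
\int_W|\psi_a|^2\,dE\le2\pi .
\label{eq:apriori}
\end{equation}

Let $x_i=(i,L+1-i)$ for $1\le i\le L$. Let $j_i(E)$ be the sum of $|A_a|^2-|D_a|^2$ over the west and south ports of $x_i$, with $j_i=0$ if $x_i$ is blocking. These ports form a cut between the left and right leads. Current conservation and Lemma~1 give
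\begin{equation}
\mT(E)-N=\sum_{i=1}^L\,[\,j_i(E)-j_i(E_0)\,].
\label{eq:cut}
\end{equation}
Put $r_i=\min(i-1,L-i)$, so that $\Lambda_{r_i}(x_i)$ lies in the sample. We split the sum in two.

(i) \emph{Bulk terms, $r_i\ge2\ell_0$.} By Eq.~\eqref{eq:hull}, all trajectories through these cells are closed, except with probability $Ce^{-c\ell_0}$. In that case $j_i(E_0)=0$.

Assign to $i$ the scale $k$ with $2\ell_k\le r_i<2\ell_{k+1}$. Each scale receives at most $80\ell_k$ indices. For $E\notin W'$, Lemma~2 shows that every $x_i$ is good at its scale, except with probability $\sum_k80/\ell_k\le85/\ell_0$. The current on a link is at most $2|\psi_a||\psi_b|$, so goodness gives
\[
|j_i(E)|\le4\varepsilon_k^2\sum_{a\in\Lambda_{2\ell_k}(x_i)}|\psi_a|^2 .
\]
Sum the right side over $i$ and average it over $W$. By Eq.~\eqref{eq:apriori}, the result is at most $C\Delta^{-1}\sum_k\ell_k^3\varepsilon_k^2\le C\Delta^{5/2}$.

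(ii) \emph{Corner terms, $r_i<2\ell_0$.} Consider the top left corner $x_1$. By (P2) and (P3), except with probability $C\ell_0e^{-c\ell_0}$, the quarter annulus $2\ell_0\le|x-x_1|\le4\ell_0$ contains a self-avoiding conducting path from the left column to the top row. Extend this path along the lead at its first cell, and along a vertical ray above its last cell. The resulting curve divides the plane in two. The corner side contains only left leads and sample cells within distance $4\ell_0$ of $x_1$.

Apart from the ray, the curve runs inside the discs and strips. Trajectories therefore cross it at a single point, the north port of its last cell. There they move east, away from the corner side. A trajectory followed \emph{backward} from a corner cell thus stays on that side. Within $C\ell_0^2$ steps it closes or reaches the first cell of a left lead. The same argument applies at the bottom right corner $x_L$, with right leads.

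In lead $\beta$, the state $\psi^\alpha$ equals $\delta_{\alpha\beta}\phi_E^{\rm in}+S_{\beta\alpha}\phi_E^{\rm out}$, where the unit-flux Bloch waves are smooth in $E$ near $E_0$. In the first cell of the lead, the amplitude directed toward the sample has modulus $1+O(\Delta)$ for $\phi_E^{\rm in}$ and $O(\Delta)$ for $\phi_E^{\rm out}$. Also $\sum_\alpha|S_{\beta\alpha}|^2\le1$. The corresponding vector amplitude therefore has norm $1+O(\Delta)$ in a left lead and $O(\Delta)$ in a right lead, uniformly in $L$.

Let $M(E)$ be the largest $|\psi_a|$ within distance $4\ell_0$ of $x_1$ or $x_L$, lead cells included. Sum the errors in Eq.~\eqref{eq:cell} along the backward trajectory, using Eq.~\eqref{eq:phase} if it closes. This shows that each $|A_a|$ and $|D_a|$ in a corner term differs from its value at $E_0$, which is $0$ or $1$, by at most
\[
R=C_0\Delta\,(1+M).
\]
The corner terms of Eq.~\eqref{eq:cut} thus total at most $C_0(R+R^2)$ in modulus. By Eq.~\eqref{eq:apriori}, the average of $M^2$ over $W$ is at most $C_0/\Delta$. Hence the average of $R+R^2$ is at most $C_0\Delta^{1/2}$.

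Combining (i) and (ii) with Markov's inequality and the bound on the measure of $W'$, we find
\begin{multline*}
{\rm Prob}\big[\,|\mT(E)-N|>\epsilon\,\big]\\
\le\frac{85}{\ell_0}+C\ell_0e^{-c\ell_0}+\Big(C+\frac{C_0}\epsilon\Big)\Delta^{1/2}.
\end{multline*}
Choosing $\ell_0$ large and then $\Delta$ small proves the lemma. $\square$

\emph{Proof of Theorem 1(b).} Apply Lemma~3 with $\epsilon<1/4$. Since ${\rm Prob}[N=0]\to0$, we have ${\rm Prob}[\mT(E)<1/2]\le2\epsilon$ for large $L$. By Markov's inequality, with probability at least $1-4\epsilon$ the pattern is such that $\mT\ge1/2$ for at least half of the pairs $(E,u)$. For these patterns Eq.~\eqref{eq:LB} gives
\[
\mJ\ge\frac{\Delta}{8\pi}\,\min_{E\in W}E\,[f_1(E)-f_2(E)]\ge\kappa\,(T_1-T_2).
\]
The last step holds because the Fermi function has a positive temperature derivative at positive energies. Renaming $4\epsilon$ as $\epsilon$ completes the proof. $\square$

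\sect{Other networks}
The coincidence of the two thresholds depends on the couplings, and not only on the lattice. Give each sample cell two ports $j,j'$ on each side, so that $z=8$ and $\nu=128$. Across each lattice bond, couple the unprimed ports to each other and the primed ports to each other, as in Eq.~\eqref{eq:H}. Leads attach to unprimed ports. With $\gamma_j^\pm=(\gamma_j\pm\gamma_{j'})/\sqrt2$, take
\begin{equation}
H_0=\frac t2\sum_{1\le j<k\le4}i\gamma_j^+\gamma_k^+ .
\label{eq:cage}
\end{equation}
No $Z_j$ or $Z_{j'}$ commutes with $H_0$, and the geometric threshold is still $\pcr$.

\stat{Theorem 2}{For the network~\eqref{eq:cage} and every $p<1$, $\overline{\mJ}\le Ce^{-cL}$ for some $C,c>0$.}

\emph{Proof.} The derivation of Eq.~\eqref{eq:LB} is unchanged. A bond between conducting cells, with ports $a,a'$ facing $b,b'$, now carries two independent signs $u,u'$. Its energy is
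\[
\frac{iu}2\times
\begin{cases}
\gamma_a^+\gamma_b^++\gamma_a^-\gamma_b^- ,&u'=u,\\
\gamma_a^+\gamma_b^-+\gamma_a^-\gamma_b^+ ,&u'=-u .
\end{cases}
\]
The modes $\gamma_a^-$ and $\gamma_b^-$ occur in no other term. For $u'=-u$ they are dead ends and the bond transmits nothing, which is Aharonov--Bohm caging~\cite{vidal}. So $\mT\equiv0$ unless conducting cells and bonds with $u'=u$ together cross the sample.

We compare this mixed percolation with bond percolation, following Ref.~\cite{hammersley}. Explore from the conducting cells of the left column. Test each bond to an unreached cell once, and inspect that cell only if $u'=u$. Given the past, a test succeeds with probability $p/2$ or $0$. The explored set is thus dominated by bond percolation with parameter $p/2<1/2$, whose connection probabilities decay exponentially~\cite{kesten}. The bound $\mT\le L$ finishes the proof. $\square$

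Finally, the restriction to at most one particle per cell in Theorem~1 can be removed at the price of terms beyond two-body. For $\nu=8$, divide the $\binom8I$ number states with $I$ particles into groups of eight. For $I=0,\dots,8$ this leaves $1,0,4,0,6,0,4,0,1$ states over. Let the cell Hamiltonian and the $\hat Z_a$ act on each group as the matrices $H_0$ of Eq.~\eqref{eq:H0} and $Z_j$, and as zero on the leftover states. The particle number and the group label of each cell are conserved.

If every orbital is occupied independently with probability $\delta$, the state is maximally mixed within each group. A cell is then conducting with probability
\[
p=1-[\delta^2+(1-\delta)^2]^4 .
\]
Theorem~1 applies verbatim, now in the full Fock space of the sample. Heat flows for $\delta_{\rm cr}<\delta<1-\delta_{\rm cr}$, where $\delta_{\rm cr}\approx0.113$ solves $p=\pcr$.

\sect{Conclusions and Perspectives}
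We have turned the necessary condition of Ref.~\cite{source} into an exact transport threshold for an explicit MBFBL network. Arbitrarily close above $\pcr$, the irregular cluster shape, the dead ends and the random conserved signs do not stop the heat current. The geometric bound is therefore optimal within the class. Theorem~2 shows that the bound need not be attained: on the same lattice, the threshold for heat can be as high as $p=1$.

The result has three limitations. First, the current that we bound is carried by a chiral channel along the boundary of the spanning cluster. We prove a nonvanishing conductance of large squares, and make no claim about bulk diffusion. Second, the proof needs the Majorana solution, so it does not cover generic couplings, or arbitrary multiple occupancies with purely two-body interactions. Third, the size dependence of the current at $p=\pcr$ remains open, although Lemma~1 holds there too.

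\end{document}
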